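\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\uq}{U_q(\mathfrak{g})}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stranding webs for every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russell and Tymoczko write the invariant vector of an $\mathfrak{sl}_n$ web as a sum over strandings, weighted by the orientations of curves drawn along the graph. We extend their formula to every simple Lie algebra. Our webs are trivalent, their edges carry minuscule or quasi-minuscule representations, and their strands are indexed by positive roots. Each coefficient is a monomial in the rotation numbers of the strands, times an explicit correction at the edges of weight zero.

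We prove that these sums are invariant and that they span the invariant spaces. We also determine when cancellation can be avoided. For minuscule representations in simply laced types, including $\mathsf E_7$, we give a spanning family of state sums with no cancellation. For every other minuscule or quasi-minuscule representation, no choice of weight bases gives a subtraction-free calculus.
\end{abstract}

\maketitle

\section{Introduction}

A web is a plane graph that stands for an invariant tensor of a quantum group. The tensor is usually computed by slicing the graph into elementary pieces and composing the corresponding maps. Russell and Tymoczko \cite{RT} showed that for $\mathfrak{sl}_n$ it can be read from the graph as a whole. Each state determines a system of directed curves, called a \emph{stranding}, and its coefficient is a power of $-q$ that counts these curves by orientation.

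Two features of type $\mathsf A$ make this description possible and complete.
\begin{itemize}
\item Every fundamental representation is minuscule. A basis vector is therefore determined by its weight, and hence by the strands along its edge.
\item Trivalent webs with minuscule labels span all invariants.
\end{itemize}
In types $\mathsf B$, $\mathsf C$ and $\mathsf E_7$, no trivalent vertex has three minuscule labels. In types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$, there are no minuscule representations at all. This leads to the following question.
\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering\emph{Is there a stranding formula for every simple Lie algebra, and when can it be made free of cancellation?}}}
\end{center}

We answer it by admitting one further edge label, the highest short root $\theta$. A stranding $S$ of a web $G$ has a family of directed curves for each positive root $\delta$, with total rotation number $\rot_\delta(S)$. Our formula is
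\[
f(G)=\sum_{S}\ \prod_{\delta>0}(-q_\delta)^{\rot_\delta(S)}\ d(S)\ x_S .
\]
The factor $d(S)$ is given in closed form in terms of the root system, and it equals $1$ unless some edge has weight zero. Nothing in the formula refers to a slicing of $G$. For $\mathfrak{sl}_n$ webs with fundamental labels it is the main theorem of \cite{RT}.

Global state sums for closed type $\mathsf A$ webs go back to Murakami, Ohtsuki and Yamada \cite{MOY} and to Robert \cite{Rob}. Curves on webs with boundary appear in work of Khovanov and Kuperberg \cite{KK}, and Bigelow \cite{Big} labels them by roots. Leading terms of the formula of \cite{RT} are studied in \cite{Bo}. Outside type $\mathsf A$, the closest result we know is the positive state sum of Bodish, Robert and Wagner \cite{BRW} for closed minuscule webs of type $\mathsf D$, which also covers a four-valent vertex. They identify the resulting link invariant with the algebraic one, but do not prove the corresponding statement for webs \cite[Remark 6.58]{BRW}.

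\subsection*{Main results}
Call a dominant weight \emph{minimal} if it is minuscule or equal to $\theta$.
\begin{enumerate}
\item \textbf{Invariance} (Theorem~\ref{thm:main}): for every simple Lie algebra $\g$ and every web $G$ with minimal labels, $f(G)$ is $\uq$-invariant.
\item \textbf{Spanning} (Theorem~\ref{thm:span}, Corollary~\ref{cor:all}): these vectors span the invariant spaces. After explicit projections at the boundary, they span the invariants of any tensor product of irreducible modules.
\item \textbf{No cancellation} (Theorem~\ref{thm:positive}): for $\g$ simply laced and minuscule boundary labels, a modified sum gives a spanning family of nonzero vectors with coefficients in $\mathbb N[(-q)^{\pm1/2}]$.
\item \textbf{Sharpness} (Theorem~\ref{thm:sharp}): no other minimal weight admits a subtraction-free calculus. In types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$, no nontrivial irreducible module does.
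\end{enumerate}
We do not treat interior edges with non-minimal labels, and we do not give relations or bases.

\subsection*{Broader context}
Fontaine, Kamnitzer and Kuperberg \cite{FKK} introduced minuscule webs in arbitrary type. Individual vertex tensors have been computed in many cases, including rank two \cite{LGJ}, the minuscule trilinear forms of $\mathsf D_4$ and $\mathsf E_6$ \cite{KZJ}, and the adjoint modules of classical type \cite{DGG} and of type $\mathsf E_8$ \cite{ZJ}. Geck and Lang \cite{GL} compute the classical bracket in the canonical basis.

Spanning theorems are also known in many types, for various choices of generators \cite{Kup,CKM,BERT,BER,SW,Wen1,Wen2}. We include a proof because we need our particular vertices, without crossings, in all types. It follows the familiar route of specializing to $q=1$.

\section{Preliminaries}

\subsection{Minimal weights}
Let $\g$ be a complex simple Lie algebra, with simple roots $\alpha_i$ ($i\in I$) in Bourbaki's numbering, Weyl group $W$, weight lattice $P$ and root lattice $Q$. Short roots satisfy $\alpha\cdot\alpha=2$, and in simply laced types all roots count as short. Let $I_s\subseteq I$ index the short simple roots. We regard $\mathsf C_2$ as $\mathsf B_2$. For a weight $\mu$ and a root $\delta$, write
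\[
\mu_\delta=\langle\mu,\delta^\vee\rangle,\qquad \mu_i=\langle\mu,\alpha_i^\vee\rangle,\qquad \mu^*=-w_0\mu .
\]

A nonzero dominant weight $\lambda$ is \emph{minuscule} if $|\lambda_\delta|\le1$ for all $\delta$. Each class in $P/Q$ contains exactly one minimal weight, and $\theta$ represents the zero class. If $\lambda$ is minimal, the nonzero weights of the irreducible module $V_\lambda$ form the orbit $W\lambda$. Any such weight $\mu$ satisfies $|\mu_\delta|\le1$ unless $\mu=\pm\delta$.

\subsection{Representation theory of $\uq$}
We work over $\Bbbk=\mathbb C(q^{1/2})$ and set
\[
q_\delta=q^{\delta\cdot\delta/2},\qquad z_\delta=-q_\delta,\qquad z_\delta^{1/2}=\sqrt{-1}\,q_\delta^{1/2}.
\]
We write $q_i,z_i$ when $\delta=\alpha_i$, and $z=-q$ when $\delta$ is short. The generator $K_i$ acts in weight $\mu$ by $q_i^{\mu_i}$. As in \cite{RT},
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
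\]
Finite-dimensional modules are semisimple, with the classical tensor product multiplicities. Write $\Inv(\vec\lambda)$ for the invariants in $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^r}$.

Let $C$ be the $I_s\times I_s$ matrix with $C_{jj}=z+z^{-1}$, with $C_{jk}=-1$ for adjacent nodes, and with all other entries zero. It is invertible, and it stays invertible at $q=1$.

For minimal $\lambda$, the module $V_\lambda$ has a basis consisting of vectors $x_\mu$ for $\mu\in W\lambda$ and, if $\lambda=\theta$, vectors $x_{0_j}$ of weight zero for $j\in I_s$. The action is
\begin{gather*}
E_ix_\mu=x_{\mu+\alpha_i}\ \text{ if }\mu_i=-1,\qquad F_ix_\mu=x_{\mu-\alpha_i}\ \text{ if }\mu_i=1,\\
E_jx_{0_j}=z^{1/2}x_{\alpha_j},\qquad F_jx_{0_j}=z^{1/2}x_{-\alpha_j},\qquad
E_jx_{-\alpha_j}=F_jx_{\alpha_j}=-z^{-1/2}\sum_{k}C_{jk}x_{0_k},
\end{gather*}
and is zero in all other cases. This is the model of \cite[5A.1--5A.2]{Jan}, whose zero weight basis consists of the vectors $F_jx_{\alpha_j}$.

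\begin{lemma}\label{lem:extreme}
Let $Y$ be a finite-dimensional module and let $\lambda,\lambda'$ be dominant. A nonzero invariant in $Y\otimes V_\lambda\otimes V_{\lambda'}$ has a nonzero component whose last two factors have weights $\lambda$ and $w_0\lambda'$.
\end{lemma}

\begin{proof}
The invariant defines a nonzero module map from a dual of $V_\lambda\otimes V_{\lambda'}$ to $Y$. The component in question is the image of the tensor product of a highest and a lowest weight vector. Such a vector generates a tensor product of two irreducible modules.
\end{proof}

\subsection{Webs}
A triple of minimal weights is \emph{admissible} if $0\in W\lambda+W\lambda'+W\lambda''$. Up to order, the admissible triples are:
\begin{itemize}
\item three minuscule weights with sum in $Q$;
\item $(\lambda,\lambda^*,\theta)$ with $\lambda$ minuscule;
\item $(\theta,\theta,\theta)$, except in types $\mathsf A_1$ and $\mathsf B_n$.
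\end{itemize}
Classes in $P/Q$ rule out all other triples. In the first case $\lambda'^*-\lambda$ pairs with every coroot to $0$ or $\pm1$, so it lies in $W\lambda''$. In the second case $\lambda-s_\theta\lambda=\theta$. The third case asks for three short roots with sum zero.

\begin{definition}
A \emph{web} is a plane graph below a horizontal axis, with univalent vertices on the axis and trivalent interior vertices. Loops without vertices are allowed. Each edge is directed and labeled by a minimal weight, and we may reverse an edge if we replace its label $\lambda$ by $\lambda^*$. At each interior vertex, the labels of the three edges, directed outward, must form an admissible triple. The \emph{boundary} $\vec\lambda$ lists from left to right the labels of the boundary edges, directed toward the axis.
\end{definition}

A \emph{slicing} of a web is an isotopic drawing as a stack of cups, caps, vertical segments and tripods, where a tripod is a vertex whose three legs point upward. The tripod decompositions of \cite{RT} show that slicings exist.

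\section{Strandings and rotation numbers}

\begin{definition}
A \emph{stranding} $S$ of a web $G$ assigns to each edge $e$ with label $\lambda$ a weight $S(e)$ of $V_\lambda$, negated when $e$ is reversed. The three outgoing weights at each interior vertex must sum to zero. In addition, each end of an edge of weight zero receives a \emph{color} in $I_s$. A vertexless loop of weight zero receives one color.
\end{definition}

Each end of an edge now carries a basis index: a nonzero weight, or $0_j$ if the end has color $j$. We read weights away from interior vertices and toward the axis. The indices on the axis define a basis tensor $x_S\in V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^r}$.

Fix a positive root $\delta$. Along each edge $e$ draw $|S(e)_\delta|$ parallel arcs, directed with $e$ if $S(e)_\delta>0$ and against $e$ otherwise. At an interior vertex, as many arcs enter as leave, and the entering arcs are cyclically consecutive. So there is exactly one way to join entering arcs to leaving arcs without crossings. The resulting disjoint simple curves are the \emph{$\delta$-strands} of $S$. The strands of the simple roots determine all the weights $S(e)$.

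A strand is either closed or \emph{open}, with both ends on the axis. An open strand is clockwise if it ends to the left of its starting point.

\begin{definition}
The \emph{rotation number} $\rot_\delta(S)$ is the sum of $\pm1$ over the closed $\delta$-strands and $\pm\frac12$ over the open ones, with positive sign for clockwise strands. The \emph{strand monomial} of $S$ is
\[
m(S)=\prod_{\delta>0}z_\delta^{\rot_\delta(S)}.
\]
\end{definition}

For example, a cup with boundary weights $\mu,-\mu$ has strand monomial
\[
p(\mu)=\prod_{\delta>0}z_\delta^{\mu_\delta/2}.
\]
We have $p(\mu+\nu)=p(\mu)p(\nu)$. Also $p(\alpha_i)=z_i$, because $s_i$ permutes the positive roots other than $\alpha_i$ and preserves their lengths.

\section{Web vectors from strandings}

\subsection{The state-sum formula}
We first define the correction at edges of weight zero. For $j\in I_s$ and a nonzero weight $\mu\ne\pm\alpha_j$ of a minimal module, set
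\begin{equation}\label{eq:a}
a_j(\mu)=\mu_j\prod_{\delta>0,\ \delta\ne\pm\mu}z_\delta^{-|\langle\alpha_j,\delta^\vee\rangle|\,\mu_\delta/2}.
\end{equation}
When $(\theta,\theta,\theta)$ is admissible we also need
\begin{equation}\label{eq:c}
a_j(\pm\alpha_j)=\pm z^{\mp1}c_j,\qquad
c_j=\begin{cases}a_k(-\alpha_j)-a_k(\alpha_j)&\text{if $k\in I_s$ is adjacent to $j$,}\\ 1&\text{in type }\mathsf G_2.\end{cases}
\end{equation}
Read the three indices at an interior vertex clockwise. The \emph{vertex factor} $\tau$ is $1$ if all three weights are nonzero. Otherwise, up to cyclic order, it is
\begin{equation}\label{eq:tau}
\tau(0_j,\mu,-\mu)=a_j(\mu),\qquad \tau(0_j,0_k,0_l)=C_{jk}\,a_l(\alpha_j)+C_{jl}\,a_k(-\alpha_j).
\end{equation}
Lemma~\ref{lem:tripod} shows that $c_j$ does not depend on $k$ and that the last expression is cyclically symmetric.

Suppose an edge of weight zero has end colors $j,k$, and that $h\in\{0,1,2\}$ of its ends are at interior vertices. Its \emph{edge factor} is $(C^{1-h})_{jk}$. All other edges, including vertexless loops, have factor $1$.

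\begin{definition}
Let $d(S)$ be the product of all vertex and edge factors. The \emph{web vector} of $G$ is
\[
f(G)=\sum_S m(S)\,d(S)\,x_S,
\]
summed over all strandings of $G$.
\end{definition}

\begin{remark}
Take $\g=\mathfrak{sl}_n$ with fundamental labels and boundary $(\omega_{k_1},\dots,\omega_{k_r})$. Then $d(S)=1$, and our $(\ep_i-\ep_j)$-strands are the $(i,j)$-strands of \cite{RT}. Every stranding has $N=\frac12\sum_t k_t(n-k_t)$ open strands. In the notation of \cite{RT} we get $m(S)=z^{N/2}(-q)^{x(S)-y(S)}$. Thus $f(G)$ is their vector times the constant $z^{N/2}$.
\end{remark}

\subsection{Invariance}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cup}
The web vector of a cup is invariant. Moreover, the \emph{cap} $V_\lambda\otimes V_{\lambda^*}\to\Bbbk$, given by
\[
x_\mu\otimes x_{-\mu}\mapsto p(\mu),\qquad x_{0_j}\otimes x_{0_k}\mapsto(C^{-1})_{jk}
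\]
and by zero on the other basis tensors, is a module map.
\end{lemma}

\begin{lemma}\label{lem:tripod}
The vertex factors are well defined, and the web vector of every tripod is invariant.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\g$ be any simple Lie algebra and let $G$ be a web with boundary $\vec\lambda$. For every slicing of $G$, the composite of the corresponding cups, caps and tripods equals $f(G)$. In particular, $f(G)\in\Inv(\vec\lambda)$.
\end{theorem}

\begin{proof}
A vertical segment represents $V_\lambda$, where $\lambda$ is its label when directed upward. Expand the composite in our bases. A term is a stranding $S$ together with additional colors at the intermediate levels of the edges of weight zero.

The cups and caps on edges of nonzero weight contribute factors $p(\mu)$. Each tripod contributes its own strand monomial and its vertex factor. Apart from the vertex factors, this amounts to a factor $z_\delta^{1/2}$ for each clockwise half-turn of a $\delta$-strand and $z_\delta^{-1/2}$ for each counterclockwise one. The tangent of a simple closed curve makes one full turn in the direction of the curve's orientation. An open strand can be closed by a semicircle above the axis, so its tangent makes half a turn. The product of these factors is therefore $m(S)$.

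Along an edge of weight zero, each cup contributes the matrix $C$ and each cap contributes $C^{-1}$. Edges leave interior vertices upward and leave the axis downward. Hence an edge with $h$ interior ends has $1-h$ more cups than caps, and summing over its intermediate colors gives $(C^{1-h})_{jk}$. A vertexless loop gives the trace of the identity, which is its number of colors. So $S$ contributes $m(S)d(S)x_S$.

The composite is invariant by Lemmas~\ref{lem:cup} and~\ref{lem:tripod}.
\end{proof}

\begin{example}
In type $\mathsf E_8$, inserting a bigon in an edge multiplies the web vector by a scalar. We compute it from the strandings in which the weight $\theta$ enters the bigon. Put $[k]=(z^k-z^{-k})/(z-z^{-1})$.

If the two sides carry roots $\beta$ and $\theta-\beta$, the closed strands contribute the product of $z^{\beta_\delta}$ over positive $\delta\perp\theta$. The $56$ choices of $\beta$ sum to the quantum dimension of the minuscule $\mathsf E_7$-module. Otherwise one side has weight zero. Only the color $8$ contributes, and $a_8(\pm\theta)=\pm z^{\mp15}$. Since $(C^{-1})_{88}=\frac{[10][15][18]}{[5][9][30]}$, the scalar is
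\[
\frac{[10][14][18]}{[5][9]}+(z^{30}+z^{-30})\frac{[10][15][18]}{[5][9][30]}
=\frac{[10][15]^2[18][32]}{[5][9][16][30]}.
\]
This agrees with the value recorded in \cite{ZJ}, with $z$ in place of $q$.
\end{example}

\section{Spanning the invariant spaces}

\subsection{Minimal boundary labels}

\begin{theorem}\label{thm:span}
For every $\g$ and every list $\vec\lambda$ of minimal weights, the web vectors span $\Inv(\vec\lambda)$. If $\g$ has minuscule weights, then webs without $(\theta,\theta,\theta)$ vertices suffice.
\end{theorem}

\begin{proof}
All our matrices are regular at $q^{1/2}=1$, and the dimension of the invariant space does not change there. It therefore suffices to prove the statement after this specialization. For the rest of the proof, the $V_\lambda$ are modules for the simply connected group $\Gamma$ of $\g$.

Take as \emph{generators} the cups, the caps, and the tripods with a minuscule leg. In types $\mathsf G_2,\mathsf F_4,\mathsf E_8$, take the tripod $(\theta,\theta,\theta)$ instead. Let $\mathcal D$ be the linear monoidal category of maps that they generate. By Theorem~\ref{thm:main}, we must show that $\mathcal D$ contains every $\Gamma$-map between its objects.

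We use the set $\Lambda$ of minimal weights in the following table. The tensor squares are multiplicity-free, with the highest weights shown.
\[
\begin{array}{c|c|l}
\text{type}&\lambda\in\Lambda&V_\lambda\otimes V_\lambda\\ \hline
\mathsf A_n&\omega_1&2\omega_1,\ 2\omega_1-\alpha_1\\
\mathsf B_n&\omega_n&2\omega_n,\ \omega_{n-1},\dots,\omega_1,\ 0\\
\mathsf C_n,\ \mathsf D_n&\omega_1&2\omega_1,\ \omega_2,\ 0\\
\mathsf D_n&\omega_n&2\omega_n,\ \omega_{n-2},\ \omega_{n-4},\dots\quad(\omega_0=0)\\
\mathsf E_6&\omega_1&2\omega_1,\ \omega_3,\ \omega_6\\
\mathsf E_7&\omega_7&2\omega_7,\ \omega_6,\ \omega_1,\ 0\\
\mathsf E_8&\omega_8&2\omega_8,\ \omega_7,\ \omega_1,\ \omega_8,\ 0\\
\mathsf F_4&\omega_4&2\omega_4,\ \omega_3,\ \omega_1,\ \omega_4,\ 0\\
\mathsf G_2&\omega_1&2\omega_1,\ \omega_2,\ \omega_1,\ 0
\end{array}
\]
The tensor product of a minuscule module with an irreducible module is also multiplicity-free. Each generator has a monomial coefficient, so it is nonzero, and it therefore spans its space of $\Gamma$-maps.

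This has two consequences. First, $\mathcal D$ is closed under adjoints, for Hermitian forms invariant under a maximal compact subgroup. Second, bending the legs of the generating tripods gives the inclusion and projection of the corresponding summand in a product of two minimal modules. Since $\Lambda$ generates $P/Q$, every minimal module is a retract in $\mathcal D$ of a tensor product of modules from $\Lambda$.

\smallskip
\emph{Step 1: $\mathcal D$ contains $\End_\Gamma(V_\lambda\otimes V_\lambda)$ for $\lambda\in\Lambda$.}
Let $H\in\mathcal D$ be given by two vertical edges joined by a horizontal edge labeled $\theta$.

In simply laced types, $H$ is a nonzero multiple of the Casimir tensor $\Omega\in\g\otimes\g$, since its vertices are unique up to scalars. The highest weights in each row strictly decrease in dominance order. So $\Omega$ has distinct eigenvalues on the summands and generates the endomorphism algebra.

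In type $\mathsf B_n$ the vertex is Clifford multiplication. Identify $V_\lambda\otimes V_\lambda$ with $\End V_\lambda=\bigoplus_{k=0}^n\bigwedge^k\mathbb C^{2n+1}$. Then $H$ is a nonzero multiple of $X\mapsto\sum_t\gamma_tX\gamma_t$, where the $\gamma_t$ are the Clifford generators. Its eigenvalues $(-1)^k(2n+1-2k)$ are distinct.

In the remaining types, $\mathcal D$ contains the projections onto $V_\theta$ and the trivial summand. This settles type $\mathsf C_n$. In types $\mathsf G_2$ and $\mathsf F_4$, the other summands are exactly those that meet the weight space $M$ of the highest long root. It suffices to show that $H|_M$ has two, respectively three, distinct eigenvalues. The space $M$ has a basis of tensors $x_\beta\otimes x_\gamma$ with $\beta,\gamma$ short roots, which we index by $\beta$. For $\beta\neq\beta'$, the $(\beta',\beta)$ entry of $H$ is nonzero exactly when $\beta-\beta'$ is a short root.

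In type $\mathsf G_2$ there are two such $\beta$, and they differ by a short root. So $H|_M$ is not scalar. In type $\mathsf F_4$ the highest root is $\ep_1+\ep_2$, and $\beta$ is $\ep_1$, $\ep_2$, or one of the four roots $\frac12(1,1,\pm1,\pm1)$. The $(\ep_2,\ep_1)$ entry of $H$ is zero. The same entry of $H^2$ is a sum of four nonzero terms, one for each of those four roots. The root subgroups for $\pm\ep_3,\pm\ep_4$ fix $x_{\ep_1}$ and $x_{\ep_2}$, and they generate lifts of reflections that permute the four roots transitively. Hence the four terms are equal. Thus $1,H,H^2$ are linearly independent on $M$.

\smallskip
\emph{Step 2: $\mathcal D$ contains all flips $v\otimes v'\mapsto v'\otimes v$.}
By the statement about retracts, it is enough to consider two modules from $\Lambda$. After Step 1, only
\[
V_{\omega_1}\otimes V_{\omega_n}\cong V_{\omega_1+\omega_n}\oplus V_{\omega_{n-1}}
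\]
in type $\mathsf D_n$ remains. There are two maps in $\mathcal D$ from this module to $V_{\omega_n}\otimes V_{\omega_1}$. One factors through $V_{\omega_{n-1}}$. The other is the H-shaped web with a half-spin horizontal edge. It is nonzero on $x_{\omega_1}\otimes x_{\omega_n}$, because $\omega_1-\omega_n$ is a half-spin weight. These two maps span, so the flip lies in $\mathcal D$, as does its adjoint. The decomposition also shows that $\mathcal D$ contains $\End_\Gamma(V_{\omega_1}\otimes V_{\omega_n})$.

\smallskip
\emph{Step 3: Tannaka duality.}
Complete $\mathcal D$ under direct sums and summands. The result is semisimple, because its endomorphism algebras are closed under adjoints. It is also rigid and symmetric, with a faithful tensor functor to vector spaces. By \cite[Theorem 2.11]{DM}, such a category is the representation category of the automorphism group of that functor. So $\mathcal D$ contains every map commuting with all tuples $(g_\lambda)\in\prod_{\lambda\text{ minimal}}GL(V_\lambda)$ that fix the generators. We show that each such tuple comes from $\Gamma$.

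Let $g=\bigoplus_{\lambda\in\Lambda}g_\lambda$. By Steps 1 and 2, $g\otimes g$ commutes with $\Omega$. Hence conjugation by $g$ preserves the span of the tensor factors of $\Omega$, which is $\g$. The induced automorphism of $\g$ fixes the isomorphism class of $V_\lambda$ for each $\lambda\in\Lambda$. No nontrivial diagram automorphism does so, and therefore it is inner.

After multiplying by an element of $\Gamma$, we may assume that $g_\lambda$ is scalar for $\lambda\in\Lambda$, and hence for all minimal $\lambda$. Because the cups and generating tripods are fixed, these scalars form a character of $P/Q$. Every such character comes from the center of $\Gamma$.
\end{proof}

\subsection{Arbitrary boundary labels}
Let $J\subseteq I$ be connected, with longest Weyl group element $w_J$. Let $\lambda,\lambda'$ be dominant weights whose restrictions to $J$ are dual minuscule weights. Under the subalgebra attached to $J$, the highest weight vectors of $V_\lambda$ and $V_{\lambda'}$ generate dual minuscule modules. Take their cap from Lemma~\ref{lem:cup} and extend it by zero on the other weight spaces.

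This functional is supported in weight $\kappa=\lambda+w_J\lambda'$. It kills the image of every $F_i$, by Lemma~\ref{lem:cup} for $i\in J$ and for weight reasons otherwise. It is therefore the highest weight coordinate of a unique surjection $V_\lambda\otimes V_{\lambda'}\to V_\kappa$. For $J=\emptyset$ we use the usual projection onto $V_{\lambda+\lambda'}$.

These maps lead from the minimal weights to every nonzero dominant weight. In types $\mathsf F_4$ and $\mathsf E_8$, the choice $J=I\setminus\{1\}$ and $\lambda=\lambda'=\theta$ gives $\omega_1$. Next, suppose $J$ is a type $\mathsf A$ chain with ends $i,i'$, and that exactly one node $k\notin J$ is adjacent to $J$. If $\alpha_k$ is at least as long as $\alpha_i$, then $\omega_i$ and $\omega_{i'}$ give $\omega_k$. Working inward from the ends of the diagram yields all remaining fundamental weights except $\omega_2$ in types $\mathsf E_7$ and $\mathsf E_8$. That weight comes from $J=I\setminus\{2\}$. Finally, $J=\emptyset$ gives sums.

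Fix such a composite $\pi_\kappa$ from a tensor product of minimal modules onto $V_\kappa$. Theorem~\ref{thm:span} and semisimplicity give the following.

\begin{corollary}\label{cor:all}
For every $\g$ and all nonzero dominant weights $\kappa^1,\dots,\kappa^r$, the space $\Inv(\vec\kappa)$ is spanned by the state sums $\sum_S m(S)\,d(S)\,(\pi_{\kappa^1}\otimes\cdots\otimes\pi_{\kappa^r})(x_S)$ of webs with the corresponding minimal boundary.
\end{corollary}

\section{Applications to cancellation}

\subsection{A sum without cancellation}
In this subsection $\g$ is simply laced. If all labels of $G$ are minuscule, every term of $f(G)$ has a power of $z^{1/2}$ as its coefficient. In type $\mathsf E_7$, however, such webs have no vertices and do not span. We enlarge the family while keeping positivity.

A \emph{rung web} is a web in which every edge labeled $\theta$ joins two interior vertices whose other edges are minuscule. We call these edges \emph{rungs}. Draw each rung horizontally, with the adjacent edges directed upward and labeled $\lambda$ on the left and $\lambda'$ on the right. If the rung has weight zero, the two left edges carry a common weight $\mu\in W\lambda$, and the two right edges carry $\nu\in W\lambda'$. Summing over the colors of the rung gives the factor
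\[
R(\mu,\nu)=\sum_{j,k}a_j(-\mu)\,(C^{-1})_{jk}\,a_k(\nu).
\]

\begin{lemma}\label{lem:rung}
The difference $R^+(\mu,\nu)=R(\mu,\nu)-R(\lambda,\lambda')$ is a sum of exactly $\lambda\cdot\lambda'-\mu\cdot\nu$ powers of $z^{1/2}$. If it is zero, then one element of $W$ sends $\mu$ to $\lambda$ and $\nu$ to $\lambda'$.
\end{lemma}

\begin{proof}
In Appendix~\ref{app} we show that the weights of minuscule modules satisfy
\begin{equation}\label{eq:rec}
a_k(\mu)-a_k(s_i\mu)=z^{\mu_i}\,C_{ik}\,a_i(\mu).
\end{equation}
(A recursion of this form governs $q$-characters \cite{FR}.) It follows that
\[
R(\mu,\nu)-R(s_i\mu,\nu)=z^{-\mu_i}a_i(-\mu)a_i(\nu),\qquad
R(\mu,\nu)-R(\mu,s_i\nu)=z^{\nu_i}a_i(-\mu)a_i(\nu).
\]
If $\mu$ and $\nu$ are not both dominant, choose $i$ with $\min(\mu_i,\nu_i)=-1$. Apply $s_i$ to each of the two weights that pairs negatively with $\alpha_i^\vee$. There are three cases.
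\begin{itemize}
\item If $\mu_i\nu_i=-1$, then $\mu\cdot\nu$ increases by $1$. By \eqref{eq:a}, $R$ decreases by a power of $z^{1/2}$.
\item If $\mu_i\nu_i=0$, neither quantity changes.
\item If $\mu_i=\nu_i=-1$, apply both identities to the pair $s_i\mu,\nu$. Their right sides agree, so $R(\mu,\nu)=R(s_i\mu,s_i\nu)$. Again neither quantity changes.
\end{itemize}
The process ends at $\lambda,\lambda'$. In the last two cases, the step amounts to applying $s_i$ to both weights. Both claims follow.
\end{proof}

For a rung web $G$, define
\[
f^+(G)=\sum_S m(S)\prod_{\text{rungs of weight }0}R^+(\mu,\nu)\ x_S,
\]
where $S$ now runs over strandings with the colors forgotten.

\begin{theorem}\label{thm:positive}
Let $\g$ be simply laced and let $\vec\lambda$ be a list of minuscule weights. For each rung web $G$ with boundary $\vec\lambda$, the vector $f^+(G)$ is a nonzero invariant with coefficients in $\mathbb N[z^{\pm1/2}]$. These vectors span $\Inv(\vec\lambda)$.
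\end{theorem}

\begin{proof}
Positivity follows from Lemma~\ref{lem:rung}. For a rung $e$, write $R_e$ for its constant $R(\lambda,\lambda')$. For a set $X$ of rungs, let $G\setminus X$ be the web obtained by erasing them and smoothing their endpoints. Expanding $R^+=R-R_e$ and $R=R^++R_e$ gives
\[
f^+(G)=\sum_X\prod_{e\in X}(-R_e)\,f(G\setminus X),\qquad f(G)=\sum_X\prod_{e\in X}R_e\,f^+(G\setminus X).
\]
So the $f^+(G)$ are invariant, and they have the same span as the vectors $f(G)$ of rung webs. A web with minuscule boundary and no $(\theta,\theta,\theta)$ vertex is a rung web, apart from loops that contribute scalars. Theorem~\ref{thm:span} now gives spanning.

For nonvanishing we adapt the base stranding of \cite{RT}. The labels form a flow with values in $P/Q$. We can therefore assign classes to the faces so that each label is congruent to the class on its right minus the class on its left. Represent each class by a minuscule weight or by $0$, and put the difference of the two representatives on each edge. These differences pair with all coroots to $0$ or $\pm1$, so they form a stranding in which every rung has weight zero.

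At a rung, $\mu+\nu$ is again a difference of two representatives. It is not conjugate to $\lambda+\lambda'$, which pairs with $\theta^\vee$ to $2$. Thus $R^+(\mu,\nu)\ne0$ by Lemma~\ref{lem:rung}, and this stranding gives a nonzero term that cannot cancel.
\end{proof}

\subsection{When cancellation is unavoidable}
One might hope to remove the signs in the other cases by changing the bases or the vertices. The next definition allows any such change, and any notion of positivity.

\begin{definition}
A nonzero dominant weight $\lambda$ is \emph{subtraction-free} if there are a subgroup $\mathcal P\subset\Bbbk^\times$ closed under addition, and weight bases of $V_\lambda$ and $V_{\lambda^*}$ (the same basis if $\lambda=\lambda^*$), such that:
\begin{enumerate}
\item the invariants of every tensor product of copies of $V_\lambda$ and $V_{\lambda^*}$ are spanned by vectors with coordinates in $\mathcal P\cup\{0\}$;
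\item some nonzero module map $V_\lambda\otimes V_{\lambda^*}\to\Bbbk$ has coordinates in $\mathcal P\cup\{0\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sharp}
A minimal weight is subtraction-free if and only if it is minuscule and $\g$ is simply laced. Moreover, no nonzero dominant weight in $Q$ is subtraction-free. In particular, types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$ have no subtraction-free weights.
\end{theorem}

\begin{proof}
In the simply laced minuscule case, let $\mathcal P$ consist of the ratios of nonzero elements of $\mathbb N[z^{\pm1/2}]$, and apply Theorem~\ref{thm:positive} and Lemma~\ref{lem:cup}.

Suppose $\lambda\in Q$ is subtraction-free. Classically, $V_\lambda\otimes V_{\lambda^*}$ is a faithful self-dual representation of the adjoint group, so its tensor powers contain every irreducible representation of that group. Let $k\geq1$ be least such that $V_\lambda\otimes(V_\lambda\otimes V_{\lambda^*})^{\otimes k}$ has a nonzero invariant $T$, and choose $T$ as in (1). Contract its last two factors with the map in (2). That map is nonzero on the line with weights $\lambda,-\lambda$. By Lemma~\ref{lem:extreme}, some coordinate of the contraction is then a nonempty sum of elements of $\mathcal P$. So the contraction is nonzero, which contradicts the choice of $k$.

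It remains to exclude the minuscule weights of types $\mathsf B_n$ and $\mathsf C_n$. Here a weight basis is a rescaling of the $x_\mu$. Suppose two lists of weights are rearrangements of each other, and the corresponding coordinates are nonzero proportional functions on the invariant space. Their ratio is unchanged by rescaling, so it lies in $\mathcal P$ by (1). The cup thus gives $p(\mu)^2\in\mathcal P$ for every weight $\mu$. Dividing two such elements gives $p(\alpha_j)^2=q^2\in\mathcal P$ for a short simple root $\alpha_j$. We show that $-q^2\in\mathcal P$ as well, which is impossible since $0\notin\mathcal P$.

In type $\mathsf C_n$, we have $p(\ep_n)^2=p(\alpha_n)=-q^2$. In type $\mathsf B_n$, put
\[
\mu=\tfrac12(1,-1,1,\dots,1),\qquad \nu=\ep_1-\mu,\qquad \nu'=-\ep_1-s_1\mu .
\]
Both $\nu$ and $\nu'$ are orthogonal to the long root $\alpha_1$. For any invariant $T$ in $V_\lambda^{\otimes4}$, the equation $E_1T=0$ therefore relates its coordinates by
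\[
T(\mu,\nu,s_1\mu,\nu')=-q^2\,T(s_1\mu,\nu,\mu,\nu').
\]
Consider the web that joins legs $1,2$ at one vertex and legs $3,4$ at another, with an edge labeled $\theta$ between them. For this web the left side is a nonzero monomial. Hence $-q^2\in\mathcal P$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Is there a comparable closed formula when interior edges carry arbitrary fundamental representations?
\item Can strandings select an explicit basis from the spanning family of Theorem~\ref{thm:positive} in type $\mathsf E_7$?
\item Which non-minimal weights outside the root lattice are subtraction-free?
\end{enumerate}

\appendix
\section{Local invariance calculations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cup}]
The web vector of a cup is
\[
U=\sum_{\mu\in W\lambda}p(\mu)\,x_\mu\otimes x_{-\mu}+\sum_{j,k}C_{jk}\,x_{0_j}\otimes x_{0_k},
\]
where the second sum appears only for $\lambda=\theta$. It has weight zero, so it suffices to check that $E_iU=0$. Three kinds of basis tensors have weight $\alpha_i$, and their coefficients in $E_iU$ are
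\begin{align*}
x_\mu\otimes x_{\alpha_i-\mu}\ \ (\mu_i=1):&\quad q_i\,p(\mu-\alpha_i)+p(\mu),\\
x_{\alpha_i}\otimes x_{0_k}:&\quad z^{1/2}C_{ik}-z\cdot z^{-1/2}C_{ik},\\
x_{0_k}\otimes x_{\alpha_i}:&\quad -q^2z^{-1}\cdot z^{-1/2}C_{ik}+z^{1/2}C_{ki}.
\end{align*}
All of these vanish. The matrix of $U$ is invertible, so $U$ identifies $V_{\lambda^*}$ with a dual of $V_\lambda$. The corresponding evaluation map $V_{\lambda^*}\otimes V_\lambda\to\Bbbk$ has the inverse matrix, and this is the cap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tripod}]
Let $(\lambda,\lambda',\lambda'')$ be admissible, and let
\[
T=\sum T(u,v,w)\,x_u\otimes x_v\otimes x_w
\]
be any invariant. We write $E_i(u,v,w)$ for the equation stating that $x_u\otimes x_v\otimes x_w$ has coefficient zero in $E_iT$, and similarly for $F_i$. For indices of total weight zero, let $m(u,v,w)$ be the strand monomial of the tripod, and put $t=T/m$.

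Moving the first leg to the end with a cup and a cap gives an invariant $T'$ with
\[
T'(v,w,u)=p(u)^{-2}\,T(u,v,w).
\]
The monomial $m$ transforms in the same way, since each strand on that leg switches between clockwise and counterclockwise. So rotation simply permutes the arguments of $t$ cyclically.

\smallskip
\emph{Step 1: on triples of nonzero weights, $t$ is constant along $W$-orbits.}
Applying $s_i$ reverses the $\alpha_i$-strands and permutes the other families of strands. It therefore multiplies $m$ by $z_i^{-2\rot_{\alpha_i}}$. We show that it multiplies $T$ by the same factor.

Up to rotation and $s_i$, the triple $(u_i,v_i,w_i)$ is $(0,0,0)$, $(1,-1,0)$ or $(2,-1,-1)$. The pattern $(2,-2,0)$ would force $w=0$. The first case is trivial. In the second, $E_i(u,s_iv,w)$ reads
\[
q_i\,T(s_iu,s_iv,w)+T(u,v,w)=0,
\]
which gives the factor $z_i^{-1}$. In the third, $(u,v,w)=(\alpha_i,s_i\mu,-\mu)$ with $i\in I_s$ and $\mu_i=1$. The equations $E_i(\alpha_i,\mu,-\mu)$ and $F_i(-\alpha_i,\mu,-\mu)$ give
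\begin{equation}\label{eq:zero}
T(0_i,\mu,-\mu)=z^{-3/2}\,T(\alpha_i,s_i\mu,-\mu)=z^{1/2}\,T(-\alpha_i,\mu,-s_i\mu).
\end{equation}
This gives the factor $z^{-2}$, as required.

\smallskip
\emph{Step 2: one zero index.}
Let $\lambda=\theta$ and $\mu\neq0,\pm\alpha_j$. If $\mu_j=0$, then $E_j(\alpha_j,\mu,-\mu)$ says that $T(0_j,\mu,-\mu)=0$. If $\mu_j=\sigma\in\{\pm1\}$, then
\[
T(0_j,\mu,-\mu)=\sigma z^{-3\sigma/2}\,T(\sigma\alpha_j,s_j\mu,-\mu).
\]
This is \eqref{eq:zero} for $\sigma=1$, and it is $F_j(-\alpha_j,\mu,-\mu)$ for $\sigma=-1$. We claim that
\begin{equation}\label{eq:monomial}
\sigma z^{-3\sigma/2}\,m(\sigma\alpha_j,s_j\mu,-\mu)=p(\mu)\,a_j(\mu).
\end{equation}
Negating $\mu$ changes the sign and inverts the monomial on each side, so we may take $\sigma=1$. By \eqref{eq:a}, the right side is
\[
z^{-1/2}\,z^{\eta}\prod_{\delta>0,\ \delta\perp\alpha_j}z_\delta^{\mu_\delta/2},
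\]
where $\eta=1$ if $\mu$ is a positive root, $\eta=-1$ if $\mu$ is a negative root, and $\eta=0$ otherwise.

On the left side, the two clockwise $\alpha_j$-strands contribute $z$. A root $\delta\perp\alpha_j$ contributes $z_\delta^{\mu_\delta/2}$. The other positive roots form pairs $\delta,s_j\delta$. The coroots of such a pair take values $(1,y,y')$ and $(-1,-y',-y)$ on the three weights, where $y+y'=-1$.
\begin{itemize}
\item If $\{y,y'\}=\{0,-1\}$, there is one strand of each orientation, and the pair contributes $1$.
\item If $(y,y')=(1,-2)$, equivalently $\delta=\mu$, there are three clockwise strands and one counterclockwise strand. The pair contributes $z$.
\item If $(y,y')=(-2,1)$, equivalently $s_j\delta=-\mu$, these counts are exchanged. The pair contributes $z^{-1}$.
\end{itemize}
This proves \eqref{eq:monomial}. Since $m(0_j,\mu,-\mu)=p(\mu)$, we obtain
\[
t(0_j,\mu,-\mu)=a_j(\mu)\,t(\sigma\alpha_j,s_j\mu,-\mu).
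\]

\smallskip
\emph{Step 3: existence and normalization.}
Let $N$ be the number of $W$-orbits of triples in $W\lambda\times W\lambda'\times W\lambda''$ with sum zero. By Step 1, the values of $t$ on these orbits define a linear map $\Inv(\lambda,\lambda',\lambda'')\to\Bbbk^N$.

This map is injective. Indeed, by Lemma~\ref{lem:extreme}, $T$ is determined by the coordinates $T(u,\lambda',w_0\lambda'')$. If $u=0_j$, then Step 2 applies, because $\lambda'=\alpha_j$ could occur only for the inadmissible triple $(\theta,\theta,\theta)$ of type $\mathsf A_1$.

Kumar's refinement of the PRV theorem \cite{Kum} states that the multiplicity of $V_\kappa$ in $V_\lambda\otimes V_{\lambda'}$ is at least the number of double cosets $W_\lambda wW_{\lambda'}$ with $\lambda+w\lambda'\in W\kappa$. Here $W_\lambda$ and $W_{\lambda'}$ are the stabilizers. For $\kappa=\lambda''^*$ this number is $N$, so our map is bijective.

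From now on let $T$ be the unique invariant with $t=1$ on all triples of nonzero weights. By uniqueness, these invariants are compatible with rotation. Step 2 shows that $t=\tau$, except possibly at rotations of $(0_j,\pm\alpha_j,\mp\alpha_j)$ and at triples of zero indices.

\smallskip
\emph{Step 4: the remaining coordinates.}
These occur only for $(\theta,\theta,\theta)$, where $t$ is cyclically symmetric. Put $b_k(\mu)=t(0_k,\mu,-\mu)$, so that $b_k(\mu)=a_k(\mu)$ for $\mu\ne\pm\alpha_k$. The equation $E_j(\alpha_j,\alpha_j,-\alpha_j)$ gives
\[
b_j(-\alpha_j)=-z^2\,b_j(\alpha_j).
\]
The equations $E_j(\alpha_j,0_k,0_l)$ and $F_j(-\alpha_j,0_k,0_l)$ give
\begin{equation}\label{eq:three}
t(0_j,0_k,0_l)=C_{jk}\,b_l(\alpha_j)+C_{jl}\,b_k(-\alpha_j)=C_{jk}\,b_l(-\alpha_j)+C_{jl}\,b_k(\alpha_j).
\end{equation}
If $k\in I_s$ is adjacent to $j$, the case $l=j$ yields
\[
b_j(\alpha_j)-b_j(-\alpha_j)=(z+z^{-1})\bigl(a_k(-\alpha_j)-a_k(\alpha_j)\bigr).
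\]
Hence $b_j(\pm\alpha_j)=\pm z^{\mp1}c_j$, and in particular $c_j$ is independent of $k$.

The only type with no such $k$ is $\mathsf G_2$, where $j=1$. There $E_2(0_1,\alpha_1+\alpha_2,-\alpha_1)$ gives $b_1(\alpha_1)=a_1(\alpha_1+\alpha_2)$. In \eqref{eq:a}, only the roots $\alpha_1$, $2\alpha_1+\alpha_2$ and $\alpha_2$ contribute to this value. It equals
\[
-z\cdot z^{-1/2}\cdot z_2^{-1/2}=-q^{-1}=z^{-1}.
\]
So $b_j=a_j$ in all cases, with the values in \eqref{eq:c}, and \eqref{eq:three} becomes \eqref{eq:tau}. Thus $\tau=t$ is well defined, and $T$ is the web vector of the tripod.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rec}]
Let $T$ be the web vector of the tripod $(\theta,\lambda,\lambda^*)$, and let $\mu\in W\lambda$. The case $\mu_i=0$ is trivial. If $\mu_i=1$, then $E_i(0_k,\mu,-s_i\mu)$ reads
\[
-z^{3/2}C_{ik}\,T(-\alpha_i,\mu,-s_i\mu)-p(\mu)\,a_k(s_i\mu)+p(\mu)\,a_k(\mu)=0.
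\]
By \eqref{eq:zero}, the first term is $-zC_{ik}\,p(\mu)\,a_i(\mu)$, which proves this case. Taking $k=i$ gives $a_i(s_i\mu)=-z^2a_i(\mu)$. The case $\mu_i=-1$ follows by exchanging $\mu$ and $s_i\mu$.
\end{proof}

\end{document}
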